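\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\exc}{\operatorname{ex}_{\mathrm{c}}}

\title{Sharp bounds for the exploration of temporal graphs\\ with a $k$-edge-deficient spanning tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{Temporal Exploration} problem, an agent crosses at most one edge per time step and has to visit all $n$ vertices of a graph whose edges change over time. Suppose that every snapshot lacks at most $k$ edges of a fixed spanning tree, and that every vertex can reach every other within any $\Delta$ consecutive steps. Lahtin and Zamaraev proved that $O((n+k\Delta)\log k)$ steps then suffice.

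We show that for all $\Delta\ge2$ and $1\le k\le n-2$ the worst-case exploration time is
\[
2n+(k+1)\Delta\pm O\bigl(\sqrt{kn\Delta}\bigr).
\]
This removes the logarithm and gives the optimal coefficients of both $n$ and $\Delta$. If every snapshot is connected, the worst case lies between $k(n-k)$ and $(k+4\sqrt k+5)n$, so it is $(1+o(1))kn$ whenever $k\to\infty$ and $k=o(n)$. We also allow the tree itself to change by $d$ edges every $\Delta$ steps. Then $O((n+k\Delta)\log(d+2))$ steps suffice, and this logarithm is necessary. Given the tree or trees, all schedules can be computed deterministically in polynomial time, for every $k$.
\end{abstract}

\section{Introduction}

A temporal graph records a changing network as a sequence of graphs, called snapshots, on one set of $n$ vertices. The \emph{Temporal Exploration} problem of Michail and Spirakis~\cite{MS16} asks how quickly an agent who knows the sequence can visit all vertices, moving along at most one edge in each step. If nothing changes, a depth-first search (DFS) tour does this in fewer than $2n$ steps. If the snapshots are only required to be connected, the worst case is $\Theta(n^2)$~\cite{EHK21}.

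Much work has gone into conditions that exclude the quadratic behaviour. Degree conditions are now well understood. Let $D$ be the average, over all vertices, of the largest degree that the vertex has in a snapshot. Building on Bastide et al.~\cite{BGM25}, Meintrup~\cite{Mei26} proved the bound $O(nD\log^3(1+n/D))$ for connected snapshots, and Carnevale~\cite{Car26} gave a lower bound of $\Omega(nD\log(2n/D))$. Bounded degree therefore does not guarantee linear time.

Linear time is possible when the snapshots stay close to a static graph. Erlebach and Spooner~\cite{ES22} considered connected snapshots that each lack at most $k$ edges of the underlying graph, and proved the bounds $O(kn\log n)$ and $\Omega(n\log k)$. Lahtin and Zamaraev~\cite{LZ26} weakened both hypotheses. They count only the missing edges of one spanning tree, and they require only that any $\Delta$ consecutive steps allow travel between any two vertices. Their main theorem states that $\lceil18k\ln(6k)\rceil(\Delta+n/k)$ steps suffice. For connected snapshots this is $O(nk\log k)$. In that case one can also pass to spanning trees with $D\le k+2$, so~\cite{Mei26} gives $O(nk\log^3(1+n/k))$, which is better when $k$ is close to $n$.

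Two costs are to be expected in this setting. The agent needs about $2n$ steps to walk around the tree. Moreover, $k$ missing edges split the tree into $k+1$ parts, and reaching each part may take $\Delta$ steps. We show that the worst-case exploration time is the sum of these two costs, up to an error of the order of their geometric mean.

\subsection{Our contribution}

We follow the terminology of~\cite{LZ26}. A \emph{temporal graph} $\cG=\langle G_1,\dots,G_L\rangle$ has \emph{snapshots} $G_t$ on a common vertex set $V$, \emph{lifetime} $L$, and \emph{underlying graph} $G_1\cup\dots\cup G_L$. In step $t$, an agent either waits or crosses one edge of $G_t$. The \emph{exploration time} from $v$ is the least number of steps, waiting included, in which an agent starting at $v$ can visit all vertices. If this is possible within the lifetime, $\cG$ \emph{can be explored from $v$}.

Throughout, $n=|V|\ge2$, and $k$ and $\Delta$ are positive integers. We call $\cG$ \emph{$\Delta$-temporally connected} if an agent can travel from any vertex to any other within any $\Delta$ consecutive steps. We call it \emph{always-connected} if all snapshots are connected. In that case it is $(n-1)$-temporally connected~\cite{MS16}, since the set of reachable vertices grows in every step until it equals $V$.

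A snapshot is \emph{$k$-edge-deficient with respect to} a tree $T$ if it lacks at most $k$ edges of $T$. If this holds for all snapshots and one spanning tree $T$ of the underlying graph, then $\cG$ is \emph{$k$-edge-deficient}. Our main result is the following strengthening of~\cite[Theorem~1.1]{LZ26}.

\begin{theorem}\label{th:main}
Let $\cG$ be a $\Delta$-temporally connected temporal graph on $n$ vertices whose underlying graph has a spanning tree $T$. If at least
\[
2n+(k+1)\Delta+\bigl\lfloor 6\sqrt{kn\Delta}\bigr\rfloor
\]
snapshots are $k$-edge-deficient with respect to $T$, then $\cG$ can be explored from every vertex.
\end{theorem}

Neither of the coefficients $2$ and $k+1$ can be lowered, for any $k$. To state this precisely, let $\ex(n,k,\Delta)$ be the largest exploration time, over all start vertices and all $\Delta$-temporally connected $k$-edge-deficient temporal graphs with $n$ vertices and sufficiently long lifetime. Define $\exc(n,k)$ in the same way for always-connected graphs.

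\begin{theorem}\label{th:sharp}
If $\Delta\ge2$ and $k\le n-2$, then $\ex(n,k,\Delta)=\Theta(n+k\Delta)$ and
\[
\bigl|\ex(n,k,\Delta)-2n-(k+1)\Delta\bigr|\le6\sqrt{kn\Delta}.
\]
In particular, $\ex(n,k,\Delta)=(1+o(1))(2n+(k+1)\Delta)$ whenever $k\Delta/n$ tends to $0$ or to $\infty$.
\end{theorem}

\begin{theorem}\label{th:connected}
If $k<n$, then $k(n-k)\le\exc(n,k)\le(k+4\sqrt k+5)n$. In particular, $\exc(n,k)=(1+o(1))kn$ whenever $k\to\infty$ and $k=o(n)$.
\end{theorem}

The upper bounds apply also to the narrower class of~\cite{ES22}. The lower bounds use the spanning-tree definition of~\cite{LZ26}, and we do not claim optimality for the narrower class.

Lahtin and Zamaraev asked whether bounds linear in $n$ survive under weaker forms of stability. We show that the tree need not be fixed. Divide the timeline into consecutive \emph{blocks} of $\Delta$ steps. For an integer $d\ge0$, call $\cG$ \emph{$k$-edge-deficient with drift $d$} if there are trees $T_1,T_2,\dots$ on $V$ such that, for every $j$, the snapshots of block $j$ are $k$-edge-deficient with respect to $T_j$, and $|E(T_j)\setminus E(T_{j+1})|\le d$.

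\begin{theorem}\label{th:drift}
Let $\cG$ be a $\Delta$-temporally connected temporal graph on $n$ vertices that is $k$-edge-deficient with drift $d$. If its lifetime is at least
\[
24\lceil\ln(d+2)\rceil\bigl(4n+(k+1)\Delta\bigr),
\]
then $\cG$ can be explored from every vertex. For $\Delta=n-1$, $k\ge16$ and $k(d+1)\le n/2$, this is optimal up to an absolute constant factor, even for always-connected graphs.
\end{theorem}

Thus the bound $O((n+k\Delta)\log k)$ of~\cite{LZ26} remains true when $k^{O(1)}$ tree edges are replaced every $\Delta$ steps.

Finally, the algorithm of~\cite{LZ26} is randomized unless $k$ is constant. Ours is deterministic for all $k$, and for large $k$ it keeps the leading term $k\Delta$ even if the tree is not given.

\begin{theorem}\label{th:alg}
Given $\cG$, its parameters and a start vertex, the following can be computed deterministically in polynomial time.
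\begin{enumerate}[label=(\roman*)]
\item Schedules attaining the upper bounds of Theorems~\ref{th:main}, \ref{th:connected} and~\ref{th:drift}, if the tree or trees are given.
\item A schedule with $k\Delta+O\bigl(n+\sqrt{kn\Delta}+\Delta\sqrt{k\ln(2k)}\bigr)$ steps, if $\cG$ is $\Delta$-temporally connected and $k$-edge-deficient, has sufficiently long lifetime, and no tree is given.
\end{enumerate}
\end{theorem}

The bound in (ii) is always $O(n+k\Delta)$. For always-connected graphs it is $(1+o(1))kn$ as $k\to\infty$.

\subsection{Proof outline}

We keep the framework of~\cite{LZ26}, which develops the virtual agents used in~\cite{ES22}. Time is divided into epochs. In each epoch a team of virtual agents covers the tree, and the explorer spends $\Delta$ steps joining one of them and then follows it. In~\cite{LZ26} there are up to $6k$ agents per epoch, and a random choice succeeds after $\Theta(k\log k)$ epochs. We reduce both numbers to as few as $k+1$.

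\begin{enumerate}[label=\arabic*.]
\item \textbf{One agent per missing edge.} A DFS tour uses each edge twice, so a missing edge can block two agents on the tour. We avoid this loss by cutting a binary version of the tree into pieces. A cut-and-choose argument shows that one agent can serve each piece (Section~\ref{sec:epoch}).

\item \textbf{One epoch per agent.} Given $m$ partitions of a tree, each into at most $m$ subtrees, we show that one subtree from each partition can be chosen so that the whole tree is covered (Section~\ref{sec:select}). Hence teams of $m$ agents require only $m$ epochs.

\item \textbf{Balancing the costs.} Longer epochs need smaller teams. Optimizing their length gives Theorem~\ref{th:main} (Section~\ref{sec:single}).

\item \textbf{Handling drift.} The edges that are never replaced form a forest. We greedily explore most of its components and apply the fixed-tree bound to the rest (Section~\ref{sec:drift}).
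\end{enumerate}

Section~\ref{sec:alg} contains the algorithms and Section~\ref{sec:lower} the lower bounds.

\section{Exploration bound}

Let $T$ be a tree with $V(T)\subseteq V$. For later use, we require neither that $T$ is spanning nor that its edges occur in any snapshot.

An \emph{unfolding} of $T$ is a rooted tree $H$ with a surjection $\varphi\colon V(H)\to V(T)$ such that the ends of each edge of $H$ are mapped either to one vertex or to the ends of an edge of $T$. In the first case the edge is \emph{virtual}. In the second it is \emph{real}, and is a \emph{copy} of that edge of $T$. We fix two unfoldings, which do not depend on the snapshots.

\begin{itemize}
\item For the \emph{binary unfolding}, root $T$. Replace each vertex having $c\ge3$ children by a descending path of $c$ vertices joined by virtual edges, and attach one child to each of them. Every vertex now has at most two children, and every edge of $T$ has one copy.
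\item The \emph{tour unfolding} is the path that traces a DFS tour of $T$, rooted at one end. Every edge of $T$ has two copies.
\end{itemize}

For an edge $e$ of a rooted tree $H$, let $H_e$ be the component of $H-e$ that avoids the root. If $e$ joins $v$ to a child, then $H_e$ together with $e$ and $v$ is a \emph{branch at $v$}.

\subsection{Exploration by multiple agents}\label{sec:epoch}

Fix $\tau\ge0$ snapshots, not necessarily consecutive. Let $W$ be the number of edges of $T$ missing from a snapshot, summed over these snapshots. A subtree $C$ of an unfolding is \emph{traversable} if one agent, starting at a vertex of its choice and moving only in these snapshots, can visit all of $\varphi(V(C))$.

\begin{lemma}\label{lem:cut}
Each of the two unfoldings $H$ has a set $F$ of edges such that all components of $H-F$ are traversable and
\[
(\tau+1)|F|\le
\begin{cases}
W+4(n-1)&\text{for the binary unfolding},\\
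2W+2(n-1)&\text{for the tour unfolding}.
\end{cases}
\]
\end{lemma}

\begin{proof}
Let $\alpha=4$ for the binary unfolding and $\alpha=1$ for the tour unfolding. Give virtual edges weight $0$. Give each copy of an edge of $T$ the weight $\alpha$ plus the number of fixed snapshots that lack this edge. The total weight is at most the right-hand side of the claimed inequality.

Start with $F=\emptyset$ and process each edge after all edges below it. When processing $e$, let $B(e)$ be the subtree formed by $e$ and the component of $H_e-F$ containing the lower end of $e$. Add $e$ to $F$ if the weight of $B(e)$ exceeds $\tau$. The subtrees $B(e)$ with $e\in F$ are edge-disjoint and have weight at least $\tau+1$ each. This proves the inequality.

Let $C$ be a component of $H-F$, with top vertex $v$. Its branches at $v$ have the form $B(e)$ with $e\notin F$, so each has weight at most $\tau$. Call a fixed snapshot \emph{clear} for such a branch if it contains every edge of $T$ with a copy in the branch. If the branch has $b$ real edges, at most $\tau-\alpha b$ snapshots are not clear for it. Hence at least $\alpha b$ are clear.

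In the tour unfolding, $C$ is a path with end $v$. The agent walks along it, moving in the clear snapshots.

In the binary unfolding, $C$ has at most two branches $A$ and $B$ at $v$, with $a$ and $b$ real edges. An absent branch counts as having no edges. Let $t_A$ be the time of the $2a$-th clear snapshot for $A$, with $t_A=0$ if $a=0$, and define $t_B$ likewise. By symmetry, assume $t_A\le t_B$. The agent starts at $\varphi(v)$ and follows a closed DFS tour of $A$ in the first $2a$ snapshots that are clear for $A$. Virtual edges require no move. At least $4b-2b=2b$ snapshots after time $t_B$ are clear for $B$, and the agent uses these to tour $B$.
\end{proof}

\subsection{Selecting one agent per epoch}\label{sec:select}

The next lemma is related to fair division. For paths it follows from the moving-knife argument~\cite{DS61}. On trees, the corresponding packing problem is treated by Bouveret et al.~\cite{BCE17}, and covering by disjoint subtrees is the chore division problem studied by Xiao, Qiu and Huang~\cite{XQH23}. Our subtrees may overlap, and we give a direct proof that uses this freedom.

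\begin{lemma}\label{lem:select}
Let $H$ be a tree, let $m\ge1$, and let $F_1,\dots,F_m$ be sets of at most $m-1$ edges of $H$ each. Then one can choose a component of $H-F_i$ for every $i$ so that the chosen components cover $V(H)$.
\end{lemma}

\begin{proof}
Call a subtree \emph{$i$-free} if it has no edge in $F_i$. It suffices to cover $V(H)$ by sets $X_1,\dots,X_m$, where each $X_i$ is empty or induces an $i$-free subtree. We use induction on $m$. If some $F_i$ is empty, take $X_i=V(H)$. This includes the case $m=1$, so assume that no $F_i$ is empty.

Root $H$, and call a union of one or more branches at a common vertex a \emph{bough}. The tree $H$ is a bough containing an edge of every $F_i$. Let $R$ be an inclusion-minimal bough with this property, and let $v$ be its top vertex. Put
\[
H_0=H-(V(R)\setminus\{v\}),\qquad c_i=|F_i\cap E(R)|\ge1.
\]

\emph{Case 1: $c_i\ge2$ for all $i$.} Then $m\ge3$. If $R$ were a single branch with top edge $e$, then $H_e$ would be a smaller bough meeting every $F_i$. Thus $R$ is the union of two smaller boughs $A$ and $B$. By minimality, $A$ is $a$-free and $B$ is $b$-free for some indices $a$ and $b$. They are distinct because $c_a\ge1$. Set $X_a=V(A)$ and $X_b=V(B)$. Each of the other $m-2$ sets $F_i$ has at most $m-3$ edges in $H_0$, so induction covers $H_0$ using the remaining indices.

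\emph{Case 2: $c_i=1$ for some $i$.} For each such index, let $e_i$ be the edge of $F_i$ in $R$. Among these indices, choose $a$ with $e_a$ closest to $v$. This ensures that
\begin{equation}\label{eq:highest}
H_{e_i}\text{ is $a$-free whenever }c_i=1.
\end{equation}
The edge $e_a$ splits $R$ into two $a$-free subtrees: the lower part $D=H_{e_a}$, and the upper part $U$, which contains $v$.

Form a tree $H'$ from disjoint copies of $H_0$ and $U$ by joining the two copies of $v$ with a new edge $f$. For $i\ne a$, let $F_i'=(F_i\cap E(H_0))\cup Z_i$, where
\[
Z_i=\begin{cases}
F_i\cap E(U)&\text{if $D$ is not $i$-free (type 1)},\\
\{f\}&\text{if $D$ is $i$-free and $c_i\ge2$ (type 2)},\\
\emptyset&\text{if $D$ is $i$-free and $c_i=1$ (type 3)}.
\end{cases}
\]
For each type we have $|Z_i|\le c_i-1$, and so $|F_i'|\le m-2$. By induction, there are components $C_i'$ of $H'-F_i'$, for $i\ne a$, that cover $V(H')$. Let $Y_i$ be the set of vertices of $C_i'$ in the copy of $H_0$. The sets $Y_i$ cover $V(H_0)$, and each is empty or induces an $i$-free subtree of $H$. At least one of the following three situations occurs.

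\begin{itemize}
\item \emph{Every $C_i'$ meeting the copy of $U$ has type 1.} Contracting $f$ turns each $C_i'$ into an $i$-free subtree of $H$. Let $X_i$ be its vertex set. These sets cover $H_0$ and $U$, and we take $X_a=V(D)$.

\item \emph{Some $C_j'$ of type 2 meets the copy of $U$.} Since $f\in F_j'$, we have $Y_j=\emptyset$. Take $X_j=V(D)$ and $X_a=V(U)$, and take $X_i=Y_i$ for all other $i$.

\item \emph{Some $C_j'$ of type 3 meets the copy of $U$.} Since $Z_j=\emptyset$, this component contains $f$, so $v\in Y_j$. Hence $X_j=Y_j\cup(V(R)\setminus V(H_{e_j}))$ induces a $j$-free subtree. Take $X_a=V(H_{e_j})$, which is allowed by~\eqref{eq:highest}, and take $X_i=Y_i$ for all other $i$.
\end{itemize}
In each situation the sets cover $V(H_0)\cup V(R)=V(H)$.
\end{proof}

\subsection{Single-agent exploration}\label{sec:single}

The two lemmas give a trade-off between the number of epochs and their length.

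\begin{proposition}\label{prop:tradeoff}
Let $\cG$ be $\Delta$-temporally connected, let $T$ be a tree with $V(T)\subseteq V$, and let $r$ be a positive integer. Suppose that at least
\[
\min\left\{(k+r)\left(\Delta+\left\lfloor\frac{4(n-1)}r\right\rfloor\right),\
(2k+r)\left(\Delta+\left\lfloor\frac{2(n-1)}r\right\rfloor\right)\right\}
\]
snapshots are $k$-edge-deficient with respect to $T$. Then an agent starting at any vertex can visit all of $V(T)$.
\end{proposition}

\begin{proof}
If the first expression is the minimum, let $H$ be the binary unfolding, $m=k+r$ and $\tau=\lfloor4(n-1)/r\rfloor$. Otherwise let $H$ be the tour unfolding, $m=2k+r$ and $\tau=\lfloor2(n-1)/r\rfloor$.

Split an initial part of the timeline into $m$ intervals, the \emph{epochs}, each containing $\Delta+\tau$ snapshots that are $k$-edge-deficient. In epoch $i$, fix $\tau$ such snapshots that come after its first $\Delta$ steps. For these, $W\le k\tau$. Lemma~\ref{lem:cut} gives a set $F_i\subseteq E(H)$, and in both cases
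\[
(\tau+1)|F_i|<(m-r)\tau+r(\tau+1)\le m(\tau+1).
\]
Thus $|F_i|\le m-1$, and Lemma~\ref{lem:select} gives components $C_i$ of $H-F_i$ that cover $V(H)$.

Each $C_i$ is traversable in the snapshots fixed in epoch $i$. The agent uses the first $\Delta$ steps of the epoch to reach the start of this traversal, and then performs it. Altogether it visits $\varphi(V(H))=V(T)$.
\end{proof}

For example, $r=1$ gives the bound $(k+1)(\Delta+4n)$, and $r=k$ gives $2k\Delta+8n$.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Write $\sigma=\sqrt{kn\Delta}$ and take $r=\lceil2\sqrt{kn/\Delta}\rceil$. Then $r\Delta\le\Delta+2\sigma$ and $4kn/r\le2\sigma$. The two expressions in Proposition~\ref{prop:tradeoff} are at most
\[
4n+(k+1)\Delta+4\sigma\qquad\text{and}\qquad 2n+(2k+1)\Delta+4\sigma.
\]
Their minimum is therefore an integer not exceeding $2n+(k+1)\Delta+4\sigma+\min\{2n,k\Delta\}$. Since $\min\{2n,k\Delta\}\le\sqrt2\,\sigma$, the theorem follows.
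\end{proof}

For always-connected graphs, take $\Delta=n-1$ and $r=\lceil2\sqrt k\rceil$ in the first expression. This gives
\begin{equation}\label{eq:connected}
\exc(n,k)\le\Bigl(k+r+4+\frac{4k}r\Bigr)(n-1)\le(k+4\sqrt k+5)n.
\end{equation}

\subsection{Exploration with a drifting tree}\label{sec:drift}

\begin{proof}[Proof of the upper bound in Theorem~\ref{th:drift}]
Put
\[
p=k+\lceil4n/\Delta\rceil,\qquad\ell=\lceil\ln(d+2)\rceil,\qquad N=16p\ell+8p\le24p\ell.
\]
Since $p\Delta\le4n+(k+1)\Delta$, the lifetime contains $N$ full blocks. Let $Q$ be the forest on $V$ whose edges are those common to $T_1,\dots,T_N$, and call its components \emph{fragments}. There are at most $1+(N-1)d\le Ne^{\ell}$ fragments. A fragment is \emph{unfinished} as long as it has an unvisited vertex.

Group the first $16p\ell$ blocks into $8p\ell$ epochs of two blocks each. Consider an epoch that begins with $u>2p$ unfinished fragments, and let block $j$ be its second block. Apply Lemma~\ref{lem:cut} to the $\Delta$ snapshots of this block and the binary unfolding $H$ of $T_j$. We obtain $(\Delta+1)|F|\le k\Delta+4(n-1)<p\Delta$, so $|F|\le p-1$.

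The fragments are disjoint subtrees of $T_j$, so their preimages are disjoint subtrees of $H$. Fewer than $p$ of these contain an edge of $F$. Hence one of the at most $p$ components of $H-F$ contains the entire preimages of at least $(u-p)/p\ge u/(2p)$ unfinished fragments. The agent repositions in the first block and traverses this component in the second. In epochs that begin with $u\le2p$, it waits.

If more than $2p$ fragments were unfinished after all these epochs, their number would be at most
\[
Ne^{\ell}\Bigl(1-\frac1{2p}\Bigr)^{8p\ell}\le24p\ell e^{-3\ell}<2p,
\]
a contradiction. So at most $2p$ remain. If there are any, join them into a tree $S$ by fewer than $2p$ arbitrary new edges. Each snapshot in the last $8p$ blocks lacks at most $k$ edges of $Q$, and hence at most $k+2p\le3p$ edges of $S$. Apply Proposition~\ref{prop:tradeoff} to these blocks and to $S$, with $3p$ in place of $k$ and with $r=p$. It requires at most $4p(\Delta+4n/p)\le8p\Delta$ snapshots, which are available.
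\end{proof}

\section{Computing exploration schedules efficiently}\label{sec:alg}

\subsection{Computing a schedule from a given tree}

\begin{proof}[Proof of Theorem~\ref{th:alg}(i)]
The proof of Lemma~\ref{lem:cut} constructs $F$ in one bottom-up pass and describes the traversals explicitly.

In Lemma~\ref{lem:select}, a minimal bough is found by starting from $H$ and repeatedly deleting a branch at the top vertex, or deleting the top vertex of a single branch, as long as the result meets every $F_i$. Each case then makes one recursive call, with smaller $m$, on a tree with at most $|V(H)|$ vertices. The selection thus takes polynomial time.

A repositioning walk is found by computing the set of reachable vertices step by step. In Section~\ref{sec:drift} we also need a component containing the most unfinished fragments, which is found by counting.
\end{proof}

\subsection{Computing a suitable spanning tree}

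When the tree is unknown, \cite{LZ26} uses a minimum spanning tree. This doubles $k$ and discards half of the snapshots. To keep the leading constant, we need a tree that is nearly optimal in all epochs at once. Guarantees of this kind are known from randomized rounding in matroid polytopes~\cite{CVZ09}. We give a deterministic local search argument with the standard exponential potential.

We use Brualdi's exchange theorem~\cite{Bru69}: for spanning trees $T$ and $T^*$ of a graph, there is a bijection $\pi\colon E(T)\setminus E(T^*)\to E(T^*)\setminus E(T)$ such that every $T-e+\pi(e)$ is a spanning tree.

\begin{lemma}\label{lem:tree}
Let $G$ be a graph on $n$ vertices with edge weights $w_1,\dots,w_m\colon E(G)\to\{0,\dots,\tau\}$, where $\tau\ge1$. Suppose that some spanning tree $T^*$ has $w_j(T^*)\le k\tau$ for all $j$. Let $1/\varepsilon\ge2$ be an integer. In time polynomial in $n$, $m$, $\tau$ and $1/\varepsilon$, one can find a spanning tree $T$ with
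\[
w_j(T)\le\Bigl(k+4\varepsilon k+4+\frac{2\ln m}{\varepsilon}\Bigr)\tau\qquad\text{for all }j.
\]
\end{lemma}

\begin{proof}
Put $y_j=w_j/\tau$ and $\lambda=\tau\ln(1+\varepsilon/\tau)$, so that $\varepsilon/2\le\lambda\le\varepsilon\le1/2$. Define
\[
\Phi(T)=\sum_j(1+\varepsilon/\tau)^{w_j(T)}=\sum_je^{\lambda y_j(T)}.
\]
This is a rational number of polynomial bit length. Start with any spanning tree. As long as some exchange of one edge multiplies $\Phi$ by at most $1-\varepsilon/n$, perform it. Since $m\le\Phi\le me^{\varepsilon n}$, there are at most $n^2$ exchanges.

Let $T$ be the final tree, and put $p_j=e^{\lambda y_j(T)}/\Phi(T)$ and $\bar y=\sum_jp_jy_j(T)$. For $a,b\in[0,1]$ we have
\[
e^{\lambda(b-a)}-1\le\lambda(b-a)+\lambda^2(b-a)^2\le\lambda(b-a)+\lambda^2(a+b).
\]
Summing the relative change of $\Phi$ over the fewer than $n$ exchanges given by $\pi$ yields
\[
-\varepsilon\le\sum_jp_j\sum_{f\in E(T)\setminus E(T^*)}\bigl(e^{\lambda(y_j(\pi(f))-y_j(f))}-1\bigr)
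\le\lambda(k-\bar y)+\lambda^2(k+\bar y).
\]
Thus $\bar y\le((1+\lambda)k+2)/(1-\lambda)\le k+4\varepsilon k+4$. Finally, for every $i$,
\[
\lambda y_i(T)\le\ln\Phi(T)=\lambda\bar y+\sum_jp_j\ln(1/p_j)\le\lambda\bar y+\ln m.
\]
Dividing by $\lambda\ge\varepsilon/2$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:alg}(ii)]
We may assume $k\le n$. Let $g=\sqrt{k\ln(2k)}$, so that $4/5\le g\le k$, and set
\[
s=\lceil43g\rceil,\qquad r=\min\bigl\{k,\lceil\sqrt{kn/\Delta}\rceil\bigr\},\qquad\tau=\lceil4n/r\rceil,\qquad m=k+s+r.
\]
Take $m$ consecutive epochs of $\Delta+\tau$ steps. For an edge $e$ of the underlying graph, let $w_j(e)$ count the snapshots lacking $e$ among the last $\tau$ of epoch $j$. The unknown tree that witnesses $k$-edge-deficiency serves as $T^*$ in Lemma~\ref{lem:tree}.

Apply the lemma with $1/\varepsilon=\lceil2k/g\rceil\le3k/g$. Since $m\le45k\le(2k)^6$, we have
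\[
4\varepsilon k+4+\frac{2\ln m}\varepsilon\le2g+5g+36g\le s.
\]
So we obtain a tree $T$ with $W\le(k+s)\tau$ in every epoch. For its binary unfolding, Lemma~\ref{lem:cut} gives $(\tau+1)|F_j|\le(k+s)\tau+4(n-1)<m\tau$, and hence $|F_j|\le m-1$. We finish as in Proposition~\ref{prop:tradeoff}.

The schedule has at most $m(\Delta+\tau)\le k\Delta+(s+r)\Delta+45k(4n/r+1)$ steps. The claimed bound follows because $r\Delta\le\Delta+\sqrt{kn\Delta}$ and $kn/r\le n+\sqrt{kn\Delta}$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

\subsection{\texorpdfstring{$\Delta$}{Delta}-temporally connected graphs}

\begin{proof}[Proof of Theorem~\ref{th:sharp}]
Let $T$ be a star with centre $c$, whose leaves are $x_0,x_1,\dots,x_k$ and a set $Y$ of $n-k-2$ further vertices. If $\Delta$ divides $t$, let $G_t$ contain all edges except those with both ends in $Y$. For other $t$, let
\[
G_t=\begin{cases}T-cx_0&\text{if }t<\Delta,\\ T-\{cx_1,\dots,cx_k\}&\text{if }t>\Delta.\end{cases}
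\]
This temporal graph is $k$-edge-deficient. It is also $\Delta$-temporally connected: two vertices of $Y$ are joined through $c$ in any two steps, and all other pairs are adjacent once in every $\Delta$ steps.

Consider an exploration from $x_0$ that is completed in step $L$. The agent cannot move before step $\Delta$. It can enter one of $x_1,\dots,x_k$ only at a multiple of $\Delta$, and must then wait for $\Delta-1$ steps.

If $L<(k+1)\Delta$, the agent has to enter one of these vertices in each of the steps $\Delta,2\Delta,\dots,k\Delta$. It then makes no other move and never visits $c$. Hence $L\ge(k+1)\Delta$. Together with $L\ge n-1$ and Theorem~\ref{th:main}, this gives $\ex(n,k,\Delta)=\Theta(n+k\Delta)$.

The agent also waits $\Delta-1$ steps at $x_0$ and at each of the first $k-1$ vertices it visits among $x_1,\dots,x_k$. Since $Y$ is independent in every snapshot, it makes at least $2|Y|-1$ moves. Therefore
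\[
L\ge k(\Delta-1)+2|Y|-1=2n+k\Delta-3k-5.
\]
As $\Delta\ge2$, we have $\Delta+3k+5\le5k\Delta$. The two lower bounds on $L$ now give
\[
2n+(k+1)\Delta-L\le\min\{2n,5k\Delta\}\le\sqrt{10kn\Delta}.
\]
The opposite estimate is Theorem~\ref{th:main}.
\end{proof}

\subsection{Always-connected graphs}

We use a variant of the rotating star of Erlebach, Hoffmann and Kammer~\cite{EHK21}. Carnevale~\cite{Car26} transferred this mechanism to a cycle, and one phase of that construction implicitly gives a lower bound of order $kn$ in our setting. We run it on a static path, which gives the optimal constant.

A \emph{clock} in a temporal graph is a path $v_0,\dots,v_{h-1}$ that is an induced subgraph of every snapshot, such that all edges of $G_t$ leaving the path are incident with $v_{t\bmod h}$. \emph{Rotation $j$} consists of the steps $t\ge1$ with $\lfloor t/h\rfloor=j$.

\begin{lemma}\label{lem:clock}
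An agent starting at $v_0$ does not leave the clock in rotation $0$, and leaves it at most once in each later rotation.
\end{lemma}

\begin{proof}
Call the agent \emph{late} after step $t$ if it is at some $v_i$ with $i\le t\bmod h$. It is late at time $0$, and after every step in which it returns to the clock. Suppose that it is late after step $t$ and that $h$ does not divide $t+1$. Then it is not at $v_{(t+1)\bmod h}$, so it stays on the clock in step $t+1$. Its index grows by at most one, so it is still late. Thus a late agent remains on the clock for the rest of the rotation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:connected}]
The upper bound is~\eqref{eq:connected}. For the lower bound, take a clock with $h=n-k$ vertices and $k$ further vertices $x_1,\dots,x_k$, each adjacent in $G_t$ only to $v_{t\bmod h}$. All snapshots are trees, and each lacks at most $k$ edges of $G_1$. An agent starting at $v_0$ must leave the clock $k$ times. By Lemma~\ref{lem:clock}, it cannot finish before step $kh=k(n-k)$.
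\end{proof}

\subsection{Drifting trees}

Following the idea of~\cite{Car26}, we hide a target by repeatedly moving targets between the parts attached to the clock. Here the moves are random, and they are spread over time to respect the bound on the drift.

\begin{proof}[Proof of the lower bound in Theorem~\ref{th:drift}]
We must show that $\Omega(nk\log(d+2))$ steps can be necessary. For $d<256$ this follows from Theorem~\ref{th:connected}, as $k\le n/2$. Otherwise put
\[
b=\lfloor k/16\rfloor\ge k/32,\qquad r=\lfloor\log_4(d/64)\rfloor\ge1.
\]
Take $b$ groups of $d$ \emph{targets}, a clock with $h=n-k-bd\ge n/2$ vertices, and vertices $x_1,\dots,x_k$ adjacent to $v_{t\bmod h}$ in $G_t$. Each target is a leaf attached to some $x_i$, initially chosen uniformly at random.

A \emph{phase} consists of $b$ blocks of $n-1$ steps. In each of the first $r$ phases, at the start of its $j$-th block, every target of group $j$ chooses its neighbour again, uniformly from $x_1,\dots,x_k$. All choices are independent. Every snapshot is a tree. For each block, take the tree formed by the clock, the edges $v_0x_i$ and the current edges at the targets. These trees show that the temporal graph is $k$-edge-deficient with drift $d$.

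Let the agent start at $v_0$. During a block, the vertices outside the clock form $k$ fixed disjoint stars. The block meets at most three rotations. By Lemma~\ref{lem:clock}, the agent occupies at most four of the stars during the block, counting the one in which it may begin. Hence the set $A_i\subseteq\{x_1,\dots,x_k\}$ of centres that it occupies during phase $i$ has size at most $4b\le k/4$.

Now fix arbitrary sets $A_1,\dots,A_r$ of at most $k/4$ centres, and put $A_0=A_{r+1}=\emptyset$. Number the choices of each target $0,1,\dots,r$. Within the first $r$ phases, choice $i$ is in force only during phases $i$ and $i+1$. Call a target \emph{hidden} if, for every $i$, its choice $i$ lies outside $A_i\cup A_{i+1}$. An agent whose sets are $A_1,\dots,A_r$ visits no hidden target in these phases.

The targets are hidden independently, each with probability at least $2^{-r-1}$. There are at most $2^{kr}$ sequences of sets, and $d\ge64r2^r$. So the probability that some sequence has no hidden target is at most
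\[
2^{kr}\exp(-bd\,2^{-r-1})\le2^{kr}e^{-kr}<1.
\]
For some outcome, therefore, every exploration from $v_0$ takes more than $rb(n-1)=\Omega(nk\log d)$ steps.
\end{proof}

\section{Conclusion}

In the spanning-tree model of Lahtin and Zamaraev, the worst-case exploration time is $2n+(k+1)\Delta\pm O(\sqrt{kn\Delta})$. For always-connected graphs it is $(1+o(1))kn$ when $k\to\infty$ and $k=o(n)$. A logarithmic factor is needed once the tree changes over time, and it depends only on the rate of change.

Some constants remain undetermined. When $k\Delta=\Theta(n)$, our error term is as large as the main term, and we obtain only the order of $\ex(n,k,\Delta)$. We do not know whether $(1+o(1))(2n+k\Delta)$ steps suffice in this range as $k\to\infty$. For always-connected graphs, we leave open the leading constant for fixed $k$ and for $k$ proportional to $n$. In the latter case, it is natural to ask whether $k(n-k)$ is asymptotically correct for all $k\le n/2$.

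\end{document}
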